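\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{On pairing-friendly cycles beyond the MNT family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cycle of elliptic curves, the order of each curve is the size of the field
over which the next one is defined. Recursive proof systems call for cycles with
small embedding degrees, and the only known family of ordinary cycles of this
kind is made of MNT curves.

We determine all 2-cycles whose embedding degrees $k,l$ satisfy
$\varphi(k),\varphi(l)\le4$: apart from MNT cycles, exactly four pairs of primes
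occur. For arbitrary $\{k,l\}\ne\{4,6\}$, we show that a polynomial family of
2-cycles can exist only if $\mu(k)/\varphi(k)+\mu(l)/\varphi(l)=0$ and the degree
of the trace does not divide the degree of the order. When this sum is not $0$ or
$\pm1/4$, no algebraic curve contains infinitely many of the pairs of primes, and
Vojta's conjecture implies that there are finitely many in all. For cycles of any
length, we prove an identity that every polynomial family must satisfy, and we
show that mixing MNT, Freeman and Barreto--Naehrig curves gives no new cycle.
\end{abstract}

\section{Introduction}

This paper is about the following objects.

\begin{definition}
A \emph{$(k_1,\dots,k_m)$-cycle} consists of distinct ordinary elliptic curves
$E_i/\F_{q_i}$ over prime fields, indexed by $i\in\Z/m\Z$, such that
$\#E_i(\F_{q_i})=q_{i+1}$ and $q_i$ has multiplicative order $k_i$ modulo
$q_{i+1}$. The integer $k_i$ is the \emph{embedding degree} of $E_i$.
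\end{definition}

With no condition on the embedding degrees, there are cycles of every length
\cite{ss}. Ben-Sasson, Chiesa, Tromer and Virza \cite{bctv} showed that cycles
with \emph{small} embedding degrees allow pairing-based proofs to be composed
recursively. They used the $(6,4)$-cycles with field sizes
\begin{equation}\label{eq:mnt}
4x^2+1\quad\text{and}\quad 4x^2+2x+1\,,
\end{equation}
which Karabina and Teske \cite{kt} had found among the curves of Miyaji,
Nakabayashi and Takano (MNT) \cite{mnt}. Larger embedding degrees would be more
efficient, but the other known constructions use supersingular curves or abelian
varieties of higher dimension \cite{ccn,ck2}.

Chiesa, Chua and Weidner \cite{ccw} proved the first negative results. They
classified cycles of MNT curves, excluded cycles of Freeman curves \cite{freeman}
alone and of Barreto--Naehrig (BN) curves \cite{bn} alone, and showed with the
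help of a computer that no $(5,10)$-, $(8,8)$- or $(12,12)$-cycle exists.
Bell\'es-Mu\~noz, Jim\'enez Urroz and Silva \cite{bjs} gave a criterion for a given
polynomial family to yield 2-cycles and applied it to the known families.
Novotn\'y \cite{novotny} showed that a 2-cycle containing an MNT curve of
embedding degree 3 is not pairing-friendly, with a similar result for other known
families at field sizes of practical interest. Costello and Korpal \cite{ck1}
searched the first 200 million primes for pairs with small orders modulo each
other, and found that outside \eqref{eq:mnt} they become rare.

The results of \cite{bjs,novotny} start from a given family of curves. We ask
instead: \emph{what do the embedding degrees alone say about a cycle?}

\subsection{Overview of results}

Let $\varphi$ be Euler's function and $\mu$ the M\"obius function, and put
\[
\nu(k)=\mu(k)/\varphi(k)\,.
\]

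\begin{enumerate}
\item We list \emph{all} $(k,l)$-cycles with $\varphi(k),\varphi(l)\le4$. Their
field sizes are given by \eqref{eq:mnt} or are one of $\{3,5\}$, $\{7,11\}$,
$\{7,13\}$, $\{11,13\}$. This settles all ten unordered pairs of embedding degrees
from $\{5,8,10,12\}$, of which \cite{ccw} treated three. The proof needs no
computer. See Section~\ref{sec:four}.

\item We show that every polynomial family of cycles, of \emph{any} length and
with traces $t_i$, satisfies $\sum_i\lim t_i^2/q_i=4\sum_i\nu(k_i)$. For example,
there is no family whose embedding degrees are all prime. See
Section~\ref{sec:families}.

\item We then consider 2-cycles of \emph{arbitrary} embedding degrees
$\{k,l\}\neq\{4,6\}$. There is no polynomial family unless $\nu(k)+\nu(l)=0$. Even
then, there is none in which the degree of the trace divides the degree of the
order, as it does in the MNT, Freeman and BN families. If
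$\nu(k)+\nu(l)\notin\{0,\pm\frac14\}$, then no algebraic relation holds between
the two field sizes infinitely often, and Vojta's conjecture implies that the
number of $(k,l)$-cycles is finite. See Section~\ref{sec:general}.

\item We show that a cycle of any length assembled from MNT, Freeman and BN curves
contains only MNT curves. This answers the fifth open problem of \cite{ccw}. See
Section~\ref{sec:mixed}.
\end{enumerate}

\subsection{Open problems}

We expect that there are finitely many $(k,l)$-cycles whenever
$\{k,l\}\ne\{4,6\}$. We do not prove this, and the following questions remain.

\begin{enumerate}
\item Is there a polynomial family of 2-cycles in which the degree of the trace
does not divide that of the order? This is the one kind of family that we leave
open when $\nu(k)+\nu(l)=0$, for instance when $(k,l)=(16,16)$. The smallest
possible degrees are $3$ and $8$.
\item Can one prove finiteness without Vojta's conjecture when
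$\varphi(k)\ge4$ and $\varphi(l)\ge6$?
\end{enumerate}

\section{Preliminaries}

Let $\Phi_k$ be the $k$-th cyclotomic polynomial. An integer $a$ has order $k$
modulo a prime $r$ if and only if $r\nmid k$ and $r\mid\Phi_k(a)$, and then
$r\equiv1\pmod k$ \cite[Lemma 2.9]{washington}. The mean of $\zeta^j$ over the
primitive $k$-th roots of unity $\zeta$ is $\nu(k/\gcd(k,j))$.

The \emph{trace} of $E/\F_p$ is $t=p+1-\#E(\F_p)$. Hasse's bound is $t^2\le4p$,
and $E$ is ordinary when $p\nmid t$. Every integer $t$ within this bound is the
trace of some curve over the prime field $\F_p$ \cite{deuring}.

We call $(p,q)$ a \emph{$(k,l)$-pair} if there is a $(k,l)$-cycle
$E_1/\F_p,E_2/\F_q$, and we always write $c=q-p$. Then
\begin{equation}\label{eq:div}
p\mid\Phi_l(c)\,,\qquad q\mid\Phi_k(-c)\,,\qquad
p\equiv1\pmod l\,,\qquad q\equiv1\pmod k\,,
\end{equation}
and Hasse's bound reads
\begin{equation}\label{eq:hasse}
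4p\ge(c-1)^2\,,\qquad 4q\ge(c+1)^2\,.
\end{equation}
Interchanging $p$ and $q$ interchanges $k$ and $l$.

\section{Two-cycles with cyclotomic polynomials of degree at most 4}
\label{sec:four}

The goal of this section is the following classification.

\begin{proposition}\label{prop:four}
Let $(p,q)$ be a $(k,l)$-pair with $k,l\in\{1,2,3,4,5,6,8,10,12\}$. Up to
interchanging the curves, either $(k,l)=(6,4)$ and $p,q$ are given by
\eqref{eq:mnt} for some $x\in\Z$, or $(p,q;k,l)$ is one of
\[
(3,5;4,2)\,,\qquad(7,11;10,3)\,,\qquad(7,13;12,2)\,,\qquad(11,13;12,10)\,.
\]
Each of these four occurs.
\end{proposition}

Lemma~\ref{lem:quadratic} deals with $\varphi(k)\le2$. In the remaining cases we
attach to the cycle an integer $d$, which Lemma~\ref{lem:d} bounds.
Lemmas~\ref{lem:even}--\ref{lem:eight} then rule out every value of $d$.

The first lemma is essentially known \cite{mnt,kt}; we prove it in order to keep
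track of small primes.

\begin{lemma}\label{lem:quadratic}
Let $(p,q)$ be a $(k,l)$-pair with $p,q\ge11$ and $\varphi(k)\le2$. Then either
$\{k,l\}=\{4,6\}$ and the primes are given by \eqref{eq:mnt}, or
\[
k=3\,,\qquad 3p=c^2-4c+1\,,\qquad p\equiv-1\pmod{12}\,.
\]
Hence if $\varphi(k)\le2$ and $\{k,l\}\ne\{4,6\}$, there are finitely many
$(k,l)$-pairs.
\end{lemma}

\begin{proof}
The integer $z=-c$ is even, $p=q+z$, and $|z|\le2\sqrt q+1$. Thus
$0<|z\pm1|<q$, so $k\ne1,2$. For $k\in\{3,4,6\}$ write $\Phi_k(z)=vq$. Then $v$ is
odd and $v\le4+6/\sqrt q+3/q<7$. No value of $\Phi_4$ is divisible by $3$, and no
value of $\Phi_3$ or $\Phi_6$ is divisible by $5$. This leaves six cases.

If $(k,v)=(4,1)$ then $(p,q)=(z^2+z+1,z^2+1)$, and if $(k,v)=(6,1)$ then
$(p,q)=(z^2+1,z^2-z+1)$. Both have the form \eqref{eq:mnt}, with $l=6$ and $l=4$
respectively. If $(k,v)=(4,5)$, then \eqref{eq:hasse} gives $0<z<10$, and $q\ge11$
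forces $z=8$ and $p=21$. If $(k,v)=(3,1)$ or $(6,3)$, then $p$ or $3p$ equals
$(z+1)^2$. These three cases are impossible. Finally, if $(k,v)=(3,3)$ then
$3p=(c-2)^2-3$, so $6\mid c-2$ and $p\equiv-1\pmod{12}$.

In the last case $p$ divides the resultant of $x^2-4x+1$ and $\Phi_l(x)$, which is
not zero. This gives the finiteness statement.
\end{proof}

Until the end of Lemma~\ref{lem:eight}, let $(p,q)$ be a $(k,l)$-pair with
$k,l\in\{5,8,10,12\}$. Then $p,q\ge11$ and $c$ is even. Put
\[
A=\Phi_l(c)\,,\qquad H=\frac{\Phi_l(c)-\Phi_k(-c)}{c}\in\Z\,.
\]
The integer $A+pH=\Phi_k(-c)+qH$ is divisible by both $p$ and $q$. So
\begin{equation}\label{eq:d}
dpq=A+pH
\end{equation}
for an integer $d$. When $H=0$ this is the quotient used in \cite{ccw}; the term
$pH$ is what lets us treat the other cases. By symmetry we may assume that $(k,l)$
appears in Table~\ref{tab:H}.

\begin{table}[ht]
\caption{The ten cases.}\label{tab:H}
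\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
$(k,l)$ & $H$ & $(k,l)$ & $H$\\ \hline
$(8,8)$, $(12,12)$, $(10,5)$ & $0$ & $(5,12)$ & $(c-1)^2$\\
$(12,8)$ & $c$ & $(10,12)$ & $-(c+1)^2$\\
$(5,5)$ & $2(c^2+1)$ & $(5,8)$ & $c^2-c+1$\\
$(10,10)$ & $-2(c^2+1)$ & $(10,8)$ & $-(c^2+c+1)$\\ \hline
\end{tabular}
\end{center}
\end{table}

\begin{lemma}\label{lem:d}
If $|c|\le4$ then $\{p,q\}=\{11,13\}$. If $|c|\ge6$, the two terms of
$d=A/(pq)+H/q$ satisfy
\begin{align*}
0<A/(pq)&<17\,, & |H|/q&<7 &&\text{for } l=8\,,\\
0<A/(pq)&<17\,, & |H|/q&<8 &&\text{for } l=12\,,\\
0<A/(pq)&<19\,, & |H|/q&<10 &&\text{for } k,l\in\{5,10\}\,.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:div}, both primes lie in $\{11,13,17,31\}$ if $|c|=2$, and in
$\{11,31,41,241,257\}$ if $|c|=4$. This proves the first claim.

By \eqref{eq:hasse}, $pq\ge(c^2-1)^2/16$ and $q\ge(|c|-1)^2/4$. In the three cases
we bound $A$ by $c^4+1$, $c^4+1$, $\Phi_5(|c|)$, and $|H|$ by $c^2+|c|+1$,
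$(|c|+1)^2$, $2(c^2+1)$. The resulting quotients decrease with $|c|$. We evaluate
them at $|c|=6$ in the first two cases, and at $|c|=10$ in the third, where
$p\equiv q\equiv1\pmod{10}$.
\end{proof}

\begin{lemma}\label{lem:even}
If $|c|\ge6$, then $(k,l)$ is not $(8,8)$, $(12,12)$ or $(12,8)$.
\end{lemma}

\begin{proof}
Suppose that $k=l$. Then $0<d<17$ and $d\mid\Phi_l(c)$, so the prime factors of
$d$ are $1$ modulo $l$. Thus $d=1$, or else $l=12$ and $d=13$.

For $k=l=12$, the prime $q$ has order $12$ modulo $p$, so it is a square modulo
$p$ exactly when $p\equiv1\pmod8$. The same holds with $p$ and $q$ interchanged.
As $p\equiv q\equiv1\pmod4$, quadratic reciprocity gives $p\equiv q\pmod8$. Now
\eqref{eq:d} gives $d\equiv1\pmod 8$, which excludes $d=13$.

So $d=1$ and $(p+q)^2=4A+c^2$. The right side is $4c^4+c^2+4$ or $4c^4-3c^2+4$. It
lies strictly between $(2c^2-1)^2$ and $(2c^2+1)^2$ and differs from $(2c^2)^2$, a
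contradiction.

Suppose that $(k,l)=(12,8)$, so that $dpq=c^4+1+pc$. Since $4\mid c$ and
$p^2\equiv1\pmod{16}$, we get $d\equiv1\pmod{16}$, so $d\in\{1,17\}$. Modulo $3$
we have $q\equiv1$ and $(p,c)\equiv(1,0)$ or $(2,2)$, whence $d\equiv1$ or $0$.
Thus $d=1$ and $p^2=c^4+1$, which is impossible.
\end{proof}

\begin{lemma}
The pair $(k,l)$ is not $(10,5)$, $(5,5)$ or $(10,10)$.
\end{lemma}

\begin{proof}
In these cases $p\equiv1$ and $c\equiv0\pmod{10}$, and $H=\varepsilon(c^2+1)$ with
$\varepsilon=0,2,-2$ respectively. Modulo $20$ we have $pq\equiv A\equiv1+c$ and
$pH\equiv\varepsilon(1+c)$. Hence $d\equiv1+\varepsilon\pmod{20}$, and
Lemma~\ref{lem:d} leaves
\[
(\varepsilon,d)\in\{(0,1),\,(-2,-1),\,(2,3),\,(2,23)\}\,.
\]
Put $s=p+q$. In the first case $s^2=4\Phi_5(c)+c^2=(2c^2+c+1)^2+2c+3$, which is
not a square for $|c|\ge10$. In the other cases \eqref{eq:d} can be written as
\[
Y^2=(d+1)s^2+(4-d)c^2\,,\qquad Y=s+\varepsilon(c^2+1)\,.
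\]
For $d=-1$ this says $Y^2=5c^2$, which is impossible. For $d=23$ it says
$Y^2+19c^2=24s^2$, where the $3$-adic valuation is even on the left and odd on the
right. For $d=3$ it says $Y^2=4s^2+c^2$. Then $Y<3s$, so $c^2<s$ by the definition
of $Y$, and $(2s)^2<Y^2<(2s+1)^2$.
\end{proof}

In the four remaining cases $q\equiv1\pmod5$, so $p\equiv1-c\not\equiv0$ and
$d\equiv A/(1-c)+H\pmod5$. Table~\ref{tab:five} lists these residues. Also $H$ is
odd, and completing the square in \eqref{eq:d} shows that the odd positive integer
$y=|2dp+dc-H|$ satisfies
\begin{equation}\label{eq:y}
y^2=(dc-H)^2+4dA\,.
\end{equation}

\begin{table}[ht]
\caption{The residue of $d$ modulo $5$.}\label{tab:five}
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$(k,l)$ & $c\equiv0$ & $c\equiv2$ & $c\equiv3$ & $c\equiv4$\\ \hline
$(5,12)$ & 2&3&0&2\\
$(10,12)$ & 0&3&0&3\\
$(5,8)$ & 2&1&1&4\\
$(10,8)$ & 0&1&1&0\\ \hline
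\end{tabular}
\end{center}
\end{table}

\begin{lemma}
If $|c|\ge6$, then $(k,l)$ is not $(5,12)$ or $(10,12)$.
\end{lemma}

\begin{proof}
Here $p\equiv1\pmod{12}$, and $c\equiv0,1\pmod3$ because $3\nmid q$. Reducing
\eqref{eq:d} modulo $3$ and $4$ gives $d\equiv2\pmod{12}$ for $k=5$, and
$d\equiv0\pmod{12}$ for $k=10$. As $-8<d<25$, Table~\ref{tab:five} leaves $d=2$ and
$d=0$ respectively.

If $d=2$, then $y^2=9c^4-8c^3+10c^2-8c+9$. So the odd integer $3y$ lies strictly
between the consecutive odd integers $9c^2-4c+3$ and $9c^2-4c+5$. If $d=0$, then
$c+1$ divides $\Phi_{12}(c)$, and hence divides $\Phi_{12}(-1)=1$. Both are
impossible.
\end{proof}

\begin{lemma}\label{lem:eight}
If $|c|\ge6$, then $(k,l)$ is not $(5,8)$ or $(10,8)$.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, $d$ is even. Lemma~\ref{lem:d} and Table~\ref{tab:five} give
\[
d\in\{2,4,6,12,14,16,22\}\ \text{ for }k=5\,,\qquad
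d\in\{-4,0,6,10,16\}\ \text{ for }k=10\,.
\]
Put $w=c$ if $k=5$ and $w=-c$ if $k=10$. In both cases \eqref{eq:y} becomes
\begin{equation}\label{eq:quartic}
y^2=\bigl(w^2-(d+1)w+1\bigr)^2+4d(w^4+1)\,.
\end{equation}
In terms of the odd integer $X=(4d+1)(w^2+1)-(d+1)w$, this is
\begin{equation}\label{eq:conic}
(4d+1)y^2-X^2=4d(d^2-6d-1)w^2\,.
\end{equation}

\emph{The cases $d=10,14,16,22$.} Here $d^2-6d-1=39,111,159,351$. Take $r=37$ for
$d=14$, and $r=3$ otherwise. Then $4d+1$ is a nonresidue modulo $r$, so the left
side of \eqref{eq:conic} has even $r$-adic valuation. The right side has odd
valuation.

\emph{The cases $d=-4,0$.} For $d=-4$ the right side of \eqref{eq:quartic} is
negative. For $d=0$, equation \eqref{eq:d} shows that $c^2+c+1$ divides $c^4+1$,
and hence divides the smaller nonzero integer $|c+1|$.

\emph{The cases $d=2,6,12$.} For $d=2$, equation \eqref{eq:quartic} gives
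$3w^2-w+1<y<3w^2-w+2$. For $d=6$ we have $(5y)^2=X^2-24w^2$, so $X-1<5y<X$. For
$d=12$ we have $(7y)^2=X^2+3408w^2$, so $X+32<7y<X+36$ because $|w|\ge6$. By parity
$7y=X+34$, that is, $19w^2+221w-1122=0$. This polynomial is Eisenstein at $17$ and
has no integer root.

\emph{The case $d=4$.} Table~\ref{tab:five} gives $w\equiv4\pmod5$, and
\eqref{eq:quartic} factors as
\[
y^2=(w^2-w+1)(17w^2+7w+17)\,.
\]
A common divisor of the factors divides $24w$ and is prime to $2w$, so it divides
$3$. The first factor is not a square. Hence $w^2-w+1=3a^2$ and
$17w^2+7w+17=3b^2$ with $a,b\in\Z$. The first equation gives $2w-1=3g$ with
$(2a)^2-3g^2=1$, so $2|a|+|g|\sqrt3$ is an odd power of $2+\sqrt3$. Thus $|g|=g_i$
for some $i\geq 0$, where $g_0=1$, $g_1=15$ and $g_{i+1}=14g_i-g_{i-1}$. We have
$g_i\equiv(-1)^i\pmod4$, and $g\equiv1\pmod4$ since $w$ is even. So $g=(-1)^ig_i$,
and $w$ is a term of the sequence
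\[
w_0=2\,,\qquad w_1=-22\,,\qquad w_{i+1}=8-14w_i-w_{i-1}\,.
\]
This sequence repeats the block $2,3,4,4,3,2$ modulo $5$, and the block
$2,4,2,2,4,2$ modulo $13$. So $w\equiv4\pmod5$ forces $w\equiv2\pmod{13}$. Then
$b^2\equiv7\pmod{13}$, but $7$ is a nonresidue.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
If the smaller prime is at most $7$, then by \eqref{eq:hasse} the primes are
$\{2,3\}$, $\{2,5\}$, $\{3,7\}$, $\{5,7\}$, $\{3,5\}$, $\{7,11\}$ or $\{7,13\}$. In
the first three cases the curve over the smaller field is not ordinary. The fourth
is \eqref{eq:mnt} with $x=1$, and the last three are in our list.

Let $p,q\ge11$. If $\varphi(k)=\varphi(l)=4$, then $\{p,q\}=\{11,13\}$ by
Lemmas~\ref{lem:d}--\ref{lem:eight}. Otherwise we may assume $\varphi(k)\le2$, and
we must exclude the case $k=3$ of Lemma~\ref{lem:quadratic}. That lemma, applied
to $(q,p)$, shows that $l\ge3$. Since $l\mid p-1$ and $p\equiv-1\pmod{12}$, we get
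$l\in\{5,10\}$. Modulo $p$ we have $c+c^{-1}\equiv4$, so
$0\equiv c^{-2}\Phi_l(c)\equiv4^2\pm4-1$. Hence $p=11$, and $3p=c^2-4c+1$ gives
$q=7$ or $19$. The first is less than $11$ and the second violates
\eqref{eq:hasse}.

Conversely, the four listed pairs satisfy \eqref{eq:hasse}, have traces prime to
the characteristic, and have the stated orders. So they occur.
\end{proof}

\section{Polynomial families of cycles}
\label{sec:families}

We now allow arbitrary embedding degrees. The usual definition of a family also
constrains the complex multiplication discriminant. We omit this constraint, which
only strengthens our results.

\begin{definition}
A \emph{polynomial family of $(k_1,\dots,k_m)$-cycles} is a list of nonconstant
polynomials $q_1,\dots,q_m\in\Q[x]$ whose values, at infinitely many $x\in\Q$, are
the field sizes of a $(k_1,\dots,k_m)$-cycle. Its \emph{traces} are
$t_i=q_i+1-q_{i+1}$.
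\end{definition}

\begin{proposition}\label{prop:sum}
Every polynomial family of $(k_1,\dots,k_m)$-cycles satisfies
\[
\sum_{i=1}^m\,\lim_{x\to\infty}\frac{t_i(x)^2}{q_i(x)}=4\sum_{i=1}^m\nu(k_i)\,.
\]
In particular, there is no such family if $\sum_i\nu(k_i)<0$.
\end{proposition}

For the family \eqref{eq:mnt} the identity reads $1+1=4(\frac12+0)$. We first
translate the definition into conditions on the polynomials.

\begin{lemma}\label{lem:family}
In a polynomial family, the $q_i$ have a common degree $n$ and a common leading
coefficient, $\deg t_i\le n/2$, and $q_{i+1}$ divides $\Phi_{k_i}(q_i)$ in
$\Q[x]$. On the roots of $q_{i+1}$, counted with multiplicity, $q_i$ takes each
primitive $k_i$-th root of unity $n/\varphi(k_i)$ times.
\end{lemma}

\begin{proof}
The values of $x$ that give cycles have bounded denominators, since
$q_1(x)\in\Z$. So they tend to infinity in absolute value, and Hasse's bound gives
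$2\deg t_i\le\deg q_i$. The claims on degrees and leading coefficients follow.

Let $R$ be the remainder of $\Phi_{k_i}(q_i)$ on division by $q_{i+1}$. At these
$x$, the numbers $R(x)/q_{i+1}(x)$ have bounded denominators and tend to $0$, so
$R=0$. The last claim holds because the multiset of values is stable under Galois
conjugation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Let $a$ be the common leading coefficient, and let $b_i$ be the coefficient of
$x^{n/2}$ in $q_i-q_1$, with $b_i=0$ for odd $n$. The $i$-th limit is
$(b_i-b_{i+1})^2/a$. For a polynomial $g$, let $S_i(g)$ be the sum of $g$ over the
roots of $q_i$. This is the coefficient of $x^{-1}$ in the expansion of
$gq_i'/q_i$ at infinity. We have
\[
\frac{q_{i+1}'}{q_{i+1}}-\frac{q_1'}{q_1}
=\frac{d}{dx}\log\Bigl(1+\frac{q_{i+1}-q_1}{q_1}\Bigr)
=-\frac{nb_{i+1}}{2a}\,x^{-n/2-1}+\text{lower terms}\,.
\]
Together with Lemma~\ref{lem:family}, this gives
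\[
n\,\nu(k_i)=S_{i+1}(q_i-q_{i+1})
=S_1(q_i-q_{i+1})+\frac{n}{2a}\,b_{i+1}(b_{i+1}-b_i)\,.
\]
When we sum over $i$, the terms with $S_1$ cancel, and
$\sum_ib_{i+1}(b_{i+1}-b_i)=\frac12\sum_i(b_{i+1}-b_i)^2$. This proves the
identity. The limits are nonnegative, since they can be taken along values of $x$
that give cycles.
\end{proof}

\section{Two-cycles of arbitrary embedding degrees}
\label{sec:general}

For 2-cycles we can say much more, because the limits in
Proposition~\ref{prop:sum} turn out to be integers.

\begin{proposition}\label{prop:general}
Let $\{k,l\}\ne\{4,6\}$, and put $\sigma=\nu(k)+\nu(l)$.
\begin{enumerate}
\item[(a)] If $p(x),q(x)$ is a polynomial family of $(k,l)$-cycles, then
$\sigma=0$, the degree of $q-p$ does not divide $\deg p$, and $\deg p\ge8$.
\item[(b)] Every algebraic curve in the plane contains $O(N^{1/8})$ of the
$(k,l)$-pairs $(p,q)$ with $p\le N$, where the constant depends on $k$, $l$ and
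the curve. If $\sigma\notin\{0,\pm\frac14\}$, it contains finitely many
$(k,l)$-pairs.
\end{enumerate}
\end{proposition}

For example, there is no polynomial family if exactly one of $k,l$ is squarefree,
or if $k=l$ is squarefree, or if both are squarefree and
$\varphi(k)\ne\varphi(l)$, with the single exception of $\{4,6\}$.

For part (b) we need Laurent polynomials as well as polynomials. We work in
$\overline\Q[x]$ or in $\overline\Q[x,x^{-1}]$. The \emph{ends} are the point
$\infty$ in the first case, and the points $0,\infty$ in the second.

\begin{definition}
Two elements $p,q$ of one of these rings are \emph{admissible of type $(e,h)$},
where $1\le h\le e/2$, if the following hold. At each end, $p$ has a pole of order
$e$ and $c=q-p$ has a pole of order $h$. The value of $q$ at each zero of $p$, and
the value of $p$ at each zero of $q$, is a root of unity.
\end{definition}

The last condition is of the kind that defines tempered polynomials \cite{rv}.
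Below, $\alpha$ and $\beta$ run over the zeros of $p$ and of $q$, with
multiplicity. Lemma~\ref{lem:residue} relates the values of $c^{j+1}/p$ at the
ends to sums of roots of unity. Lemmas~\ref{lem:small} and~\ref{lem:integral} show
that these values are algebraic integers.

\begin{lemma}\label{lem:residue}
Let $p,q$ be admissible of type $(e,h)$, and let $j\ge1$ satisfy $(j+1)h\le e$.
Let $\Lambda_P$ be the value of $c^{j+1}/p$ at the end $P$. Then
\[
\sum_\alpha c(\alpha)^j-\sum_\beta c(\beta)^j=(e-h)\sum_P\Lambda_P\,.
\]
\end{lemma}

\begin{proof}
Apply the residue theorem to $c^j\,d\log(q/p)$. At an end $P$ we have $q/p=1+c/p$,
where $c/p$ vanishes to order $e-h$. So the residue at $P$ is $(e-h)\Lambda_P$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $p,q$ be admissible, and let $|\cdot|$ be a non-archimedean absolute value on
$\overline\Q$. There is no $\gamma\in\overline\Q$, other than an end, with
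$|p(\gamma)|<1$ and $|q(\gamma)|<1$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ exists. In the polynomial case, let $\theta$ be a zero of
$pq$ nearest to $\gamma$, say with $p(\theta)=0$. For every $\beta$ we have
\[
|\theta-\beta|\le\max(|\theta-\gamma|,|\gamma-\beta|)=|\gamma-\beta|\,.
\]
Hence $|q(\theta)|\le|q(\gamma)|<1$, although $q(\theta)$ is a root of unity.

In the Laurent case write $p=ax^{-e}\prod(x-\alpha)$ and
$q=ax^{-e}\prod(x-\beta)$, with $2e$ factors in each product. If some zero of $pq$
has absolute value $|\gamma|$, let $\theta$ be such a zero nearest to $\gamma$. The
zeros of other absolute values are at distance at least
$|\gamma|\ge|\theta-\gamma|$ from $\gamma$, so the argument above applies.

Otherwise, call a zero \emph{inner} or \emph{outer} according as its absolute
value is smaller or larger than $|\gamma|$. Let $p$ and $q$ have $e+u$ and $e+v$
inner zeros, and let $U$ and $V$ be the products of the absolute values of their
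outer zeros. Then
\[
|p(\gamma)|=|a|\,U\,|\gamma|^u\,,\qquad |q(\gamma)|=|a|\,V\,|\gamma|^v\,.
\]
Let $\Delta$ be the product of $|\alpha-\beta|$ over all outer $\alpha$ and outer
$\beta$. Multiplying the equations $|q(\alpha)|=1$ over the outer $\alpha$, and the
equations $|p(\beta)|=1$ over the outer $\beta$, we obtain
\[
|a|^{e-u}\,U^v\Delta=1=|a|^{e-v}\,V^u\Delta\,.
\]
It follows that $|p(\gamma)|^v=|q(\gamma)|^u$. Both bases lie in $(0,1)$, so $u$
and $v$ have the same sign or both vanish. Replacing $x$ by $1/x$ negates $u$ and
$v$, so we may assume $u,v\ge0$. Then inner zeros exist. Let $\theta$ be one of
largest absolute value, say with $p(\theta)=0$. We get the contradiction
\[
1=|q(\theta)|\le|a|\,V\,|\theta|^v\le|q(\gamma)|<1\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:integral}
The numbers $\Lambda_P$ in Lemma~\ref{lem:residue} are algebraic integers.
\end{lemma}

\begin{proof}
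Suppose that $|\Lambda_P|>1$ for some end $P$ and some non-archimedean absolute
value on $\overline\Q$. The residue field is infinite, so we can choose $\lambda$
with $|\lambda|=1$ and $|\Lambda_P-\lambda|=\max(1,|\Lambda_P|)$ at every end. The
function $G=c^{j+1}-\lambda p$ has a pole of order $e$ at each end, where $G/p$
takes the value $\Lambda_P-\lambda$. Factoring $p$ and $G$ into linear factors
gives the following case of Weil reciprocity:
\[
\prod_{G(\gamma)=0}p(\gamma)=\pm\prod_P(\Lambda_P-\lambda)^{-e}
\prod_\alpha G(\alpha)\,.
\]
Each $G(\alpha)=q(\alpha)^{j+1}$ is a root of unity, so the right side has
absolute value less than $1$. Thus $|p(\gamma)|<1$ for some zero $\gamma$ of $G$.
Then $|c(\gamma)|^{j+1}=|p(\gamma)|<1$, and so $|q(\gamma)|<1$. This contradicts
Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We may assume that there are infinitely many $(k,l)$-pairs. By
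Lemma~\ref{lem:quadratic} and Proposition~\ref{prop:four}, both $\varphi(k)$ and
$\varphi(l)$ are then at least $4$, and one of them is at least $6$. Hence
\begin{equation}\label{eq:sigma}
|\sigma|<1/2\,.
\end{equation}

(a) Let $n=\deg p$ and $h=\deg c$. By Lemma~\ref{lem:family}, $c$ takes every
primitive $l$-th root of unity as a value, so it is not constant, and $p,q$ are
admissible of type $(n,h)$. We have $c(\alpha)=q(\alpha)$ and
$c(\beta)=-p(\beta)$. For $j\ge1$ with $(j+1)h\le n$, Lemmas~\ref{lem:residue}
and~\ref{lem:integral} therefore give
\begin{equation}\label{eq:moment}
\nu(l')-(-1)^j\nu(k')=\Bigl(1-\frac hn\Bigr)\Lambda\,,\qquad
\Lambda=\lim_{x\to\infty}\frac{c^{j+1}}{p}\in\Z\,,
\end{equation}
where $k'=k/\gcd(k,j)$ and $l'=l/\gcd(l,j)$.

Take $j=1$. If $n=2h$, then $\Lambda=2\sigma$ is a nonzero integer, contrary to
\eqref{eq:sigma}. So $n>2h$, whence $\Lambda=0$ and $\sigma=0$.

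Now suppose that $n=(j+1)h$ with $j\ge2$. The right side of \eqref{eq:moment} is
$j\Lambda/(j+1)$ with $\Lambda\ne0$. Since $p$ divides $\Phi_l(c)$, we have
$\varphi(l)\ge j+1>\varphi(2j)$. Thus $l\nmid2j$, so $l'\ge3$ and
$|\nu(l')|\le1/2$. The same holds for $k'$. It follows that $\Lambda=\pm1$ and
\[
|\nu(k')|+|\nu(l')|=\frac{j}{j+1}\,.
\]
Each term on the left is $0$ or the reciprocal of an even integer. Up to symmetry,
the only solutions are
\[
j=2\,,\ l'\in\{3,6\}\,,\ k'\in\{7,14\}
\qquad\text{and}\qquad
j=3\,,\ l'\in\{3,6\}\,,\ k'\in\{5,10\}\,.
\]
Here $l\in\{l',jl'\}$ and $k\in\{k',jk'\}$. As $\varphi(l)\ge4$, we get $l=12$ in
the first case and $l\in\{9,18\}$ in the second. So $\nu(l)=0$, and $\sigma=0$
shows that $k$ is not squarefree. This forces $j=2$, $k=28$ and $l=12$. But then
the left side of \eqref{eq:moment} is $\nu(6)-\nu(14)=1/3$, and the right side is
$\pm2/3$.

Thus $h\nmid n$. Since $\varphi(l)$ divides $n$, the degree $n$ is even. So
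$h\ge3$, and $n>2h$ gives $n\ge8$.

(b) It suffices to treat an irreducible curve containing infinitely many
$(k,l)$-pairs. Such a curve is defined over $\Q$. Let $C$ be its smooth projective
model, and let $\Sigma\subset C(\overline\Q)$ be the set of all poles of the four
functions
\[
p\,,\qquad q\,,\qquad \Phi_l(q)/p\,,\qquad \Phi_k(p)/q\,.
\]
By \eqref{eq:hasse}, $p$ and $q$ are not constant. Some integer linear combination
$f$ of the four functions has a pole at every point of $\Sigma$, and $f$ takes
integer values at infinitely many rational points. By Siegel's theorem
\cite[Chapter 8]{lang}, this implies that $C$ has genus $0$ and $|\Sigma|\le2$. So
$C\cong\mathbb P^1$ over $\Q$. The set $\Sigma$ cannot consist of two rational
points, because an element of $\Q[x,x^{-1}]$ with poles at both $0$ and $\infty$ is
integral at only finitely many $x\in\Q$. Hence $\Sigma$ is a single Galois orbit.

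If $|\Sigma|=1$, then $p,q$ form a polynomial family. By (a), $\sigma=0$ and
$\deg p\ge8$. The parameters have bounded denominators, so $O(N^{1/8})$ of them
give $p\le N$.

Let $|\Sigma|=2$. Our pairs accumulate in $C(\mathbb R)$ at a point of $\Sigma$, so
the two points are defined over a real quadratic field $K$. Choose a coordinate
$x$ over $K$ with $\Sigma=\{0,\infty\}$. By conjugacy, $p$ has poles of the same
order $e$ at both ends. By \eqref{eq:hasse}, $c^2/p$ is regular at one end, hence
at both. So $q$ also has poles at both ends, and the zeros of $pq$ lie outside
$\Sigma$. Therefore $\Phi_l(q(\alpha))=0$ and $\Phi_k(p(\beta))=0$. Since $p,q$ are
defined over $\Q$, each primitive $l$-th root of unity occurs equally often among
the $q(\alpha)$, and likewise for $k$ and the $p(\beta)$. In particular $c$ is not
constant, and $p,q$ are admissible of some type $(e,h)$.
Lemma~\ref{lem:residue} with $j=1$ gives
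\[
2e\,\sigma=(e-h)(\Lambda_0+\Lambda_\infty)\,.
\]
If $h<e/2$, then $\sigma=0$. If $h=e/2$, then $4\sigma=\Lambda_0+\Lambda_\infty$ is
an integer by Lemma~\ref{lem:integral}. In both cases \eqref{eq:sigma} gives
$\sigma\in\{0,\pm\frac14\}$.

Finally, at a rational point of $C$ where $p\in\Z$, both $x\in K$ and $1/x$ have
bounded denominators. So $x$ lies in finitely many cosets of the unit group of
$K$, which has rank $1$. Only $O(\log N)$ such $x$ have $|p(x)|\le N$.
\end{proof}

Proposition~\ref{prop:general} is unconditional. To reach \emph{all} pairs we use
the following case of Vojta's conjecture \cite[Conjecture 3.4.3]{vojta}. Let $S$
be a smooth projective surface over $\Q$ with canonical divisor $K_S$, let $D$ be
a normal crossings divisor, let $L$ be a big divisor, and let $\epsilon>0$. The
conjecture asserts that all $P\in S(\Q)$ outside a proper closed subset satisfy
\[
m_\infty(D,P)+h_{K_S}(P)\le\epsilon\,h_L(P)+O(1)\,,
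\]
where $h$ denotes the Weil height and $m_\infty$ its archimedean part. Applying it
on a blow-up follows an idea of Silverman \cite{silverman}.

\begin{corollary}
Assume Vojta's conjecture for rational surfaces, and let $\{k,l\}\ne\{4,6\}$. Then
the number of $(k,l)$-pairs with $p\le N$ is $O_{k,l}(N^{1/8})$. If
$\nu(k)+\nu(l)\notin\{0,\pm\frac14\}$, there are finitely many $(k,l)$-pairs.
\end{corollary}

\begin{proof}
Blow up $\mathbb P^2$ at the points $(0:\zeta:1)$ with $\Phi_l(\zeta)=0$ and
$(\zeta:0:1)$ with $\Phi_k(\zeta)=0$. The strict transform $D_0$ of the three
coordinate lines is anticanonical. For a $(k,l)$-pair, the conditions
$p\mid\Phi_l(q)$ and $q\mid\Phi_k(p)$ say that $P=(p:q:1)$ is integral with respect
to $D_0$.

Let $S$ be the further blow-up at $(1:1:0)$, with exceptional curve $Z$, and let
$D$ be the total transform of $D_0$. Then $D$ has normal crossings, $K_S=Z-D$, and
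$m_\infty(D,P)=h_D(P)+O(1)$. Taking for $L$ the pullback of a line, we get
$h_Z(P)\le\frac14\log p+O(1)$ outside a proper closed subset. On the other hand,
\eqref{eq:hasse} gives
\[
h_Z(P)\ge\log\frac{p}{|q-p|}-O(1)\ge\frac12\log p-O(1)\,.
\]
So the $(k,l)$-pairs lie on finitely many curves, and
Proposition~\ref{prop:general}(b) applies.
\end{proof}

\section{Cycles that mix the known families}
\label{sec:mixed}

Table~\ref{tab:families} recalls the known families of pairing-friendly curves of
prime order \cite{mnt,freeman,bn}. In each row $x$ is an integer at which both
entries are prime. The substitution $x\mapsto-1-x$ gives the other usual form of
MNT4.

\begin{table}[ht]
\caption{Families of prime order.}\label{tab:families}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
family & field size & order\\ \hline
MNT3 & $12x^2-1$ & $12x^2-6x+1$\\
MNT4 & $x^2+x+1$ & $x^2+1$\\
MNT6 & $4x^2+1$ & $4x^2+2x+1$\\
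Freeman & $25x^4+25x^3+25x^2+10x+3$ & $25x^4+25x^3+15x^2+5x+1$\\
BN & $36x^4+36x^3+24x^2+6x+1$ & $36x^4+36x^3+18x^2+6x+1$\\ \hline
\end{tabular}
\end{center}
\end{table}

Novotn\'y \cite{novotny} ruled out chains of two such curves, other than those of
MNT4 and MNT6 curves, for fields of practical size. For cycles no restriction on
the size is needed.

\begin{proposition}
A cycle of any length whose curves all belong to Table~\ref{tab:families} consists
of MNT4 and MNT6 curves only. It is therefore one of the MNT cycles classified in
\cite[Section 4]{ccw}.
\end{proposition}

\begin{proof}
The field size of each curve must be the order of the preceding curve. We use this
to remove three families in turn.

Let $q$ be the field size of a Freeman curve with parameter $x$. Then $x\ne0$ and
$q\equiv3\pmod5$. As $q$ is odd, $x$ is even, and so $q\equiv3\pmod4$. Freeman and
MNT4 orders are never $3$ modulo $5$. Nor is an MNT3 order $n$, since $4n-1$ is
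three times a square. BN orders are $1$ modulo $4$. For an MNT6 order $n$ the
integer $4n-3$ is a square, whereas
\[
(10x^2+5x+3)^2<4q-3<(10x^2+5x+4)^2\,.
\]
So the cycle contains no Freeman curve.

An MNT3 field size is $2$ modulo $3$ and $3$ modulo $4$. MNT3, MNT6 and BN orders
are never $2$ modulo $3$, and MNT4 orders are never $3$ modulo $4$. So the cycle
contains no MNT3 curve.

Let $q$ be the field size of a BN curve with parameter $x\ne0$, and put
$Y=6x^2+3x+1$. Then $q=Y^2+3x^2$, so $Y^2+1<q<Y^2+Y+1$. Thus $q$ is not of the
form $y^2+1$ or $y^2+y+1$, and it is not an MNT4 or MNT6 order. Hence a BN curve in
the cycle is preceded by a BN curve, and then all the curves are BN curves. This is
impossible, because the order of a BN curve is less than its field size.
\end{proof}

\end{document}
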